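\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PM}{PM}
\newcommand{\SUB}{\mathrm{SUBMOD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

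\begin{document}

\title{Principal Minors and Flags on Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every Riemannian symmetric space of noncompact type, the generalized principal minors agree up to a bounded factor with the minors of flags that satisfy the Coxeter submodular inequalities. For $n\times n$ positive definite matrices the logarithmic error is $O(n^3)$, although both sets are exponentially far from their common tropicalization. In every Lie type, the tropicalized minors induce subdivisions into Coxeter matroid polytopes. The same method applies to mixed discriminants of any number of matrices, extending Speyer's hive theorem, and to mixed volumes of convex bodies. We also show that tropical realizability cannot be tested on any bounded number of layers, which answers a question of Al Ahmadieh, Rinc\'on, Vinzant and Yu.
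\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$. For an $n\times n$ matrix $A$ over $\F$ and $S\subset[n]$, write $A_S$ for the principal minor indexed by $S$. For an $n\times n$ matrix $B$, write $p_S(B)$ for the {\em flag minor} on the first $|S|$ rows and the columns in $S$. We call $B$ {\em log-submodular} if all its flag minors are nonzero and $S\mapsto\log|p_S(B)|$ is submodular.

Al Ahmadieh, Rinc\'on, Vinzant and Yu \cite{ARVY} proved that the principal minors of positive definite matrices tropicalize to the submodular part of the tropical flag variety. We show that the comparison holds before any limit is taken.

\begin{reptheorem}{thm:typeA}
If $B$ is log-submodular, there is a positive definite matrix $A$ with
\[
|p_S(B)|^2\le A_S\le 3^{|S|(n-|S|)}|p_S(B)|^2\quad\text{for all }S\subset[n].
\]
If $A$ is positive definite, there is a log-submodular matrix $B$ with $\log|p_S(B)|^2=\log A_S+O(n^3)$ for all $S\subset [n]$.
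\end{reptheorem}

Passing through the tropicalization cannot give a polynomial bound. By Proposition~\ref{prop:far}, the function $S\mapsto\log A_S$ can be at distance $2^{\Omega(n)}$ from every $M^\natural$-concave function.

Our main result extends the comparison to the symmetric space of an arbitrary real semisimple group $G$. Subsets of $[n]$ are replaced by the chamber weights of the restricted Weyl group $W$. Principal minors and flag minors are replaced by Iwasawa and Bruhat projections.

\begin{reptheorem}{thm:main}
The set of logarithmic principal minors of $G$ is at finite Hausdorff distance from the set of $W$-submodular logarithmic flag minors of $G$. Its tropicalization is the intersection of the tropical flag variety of $G$ with the $W$-submodular cone.
\end{reptheorem}

This covers all real forms, including the exceptional ones. For $G=\mathrm{SL}_n(\F)$ it gives a short proof of the main theorem of \cite{ARVY}.

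\begin{example}
Let $G=\mathrm{Sp}_4(\R)$, with coordinates $1,2,\bar2,\bar1$. The symmetric space consists of the positive definite symplectic matrices $A$. The Pl\"ucker coordinates of an isotropic flag satisfy $p_{1\bar1}+p_{2\bar2}=0$. Combining this with two incidence relations gives
\[
p_1^2p_{2\bar1}+p_1p_{\bar1}p_{12}+p_2^2p_{1\bar2}-p_2p_{\bar2}p_{12}=0.
\]
By Theorem~\ref{thm:main}, each of the four products
\[
A_1^2A_{2\bar1},\qquad A_1A_{\bar1}A_{12},\qquad A_2^2A_{1\bar2},\qquad A_2A_{\bar2}A_{12}
\]
is therefore at most an absolute constant times the sum of the other three.
\end{example}

In type $A$, tropical flags are closely tied to flag matroid subdivisions \cite{BEZ,JLLO}. Gross, Kuehn and Luber \cite{GKL} ask for Coxeter analogues of valuated matroids and treat the minuscule case, and type $G_2$ is studied in \cite{JKSV}. We introduce {\em valuated $W$-flags} and show that they account for all regular Coxeter matroid subdivisions of the $W$-permutohedron. Tropicalized principal minors are valuated $W$-flags (Theorem~\ref{thm:tropflag}). In contrast with $M^\natural$-concavity, this property cannot be checked on proper faces outside type $A$ (Theorem~\ref{thm:faces}).

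Speyer \cite{Spe} proved that the mixed discriminants of three positive definite matrices tropicalize to the hive cone. Replacing one flag by several extends his theorem to any number of matrices.

\begin{reptheorem}{thm:mixed}
The set of logarithmic mixed discriminants of $m$ positive definite $d\times d$ matrices is within Hausdorff distance $O(d^3\log m)$ of the set of logarithmic squared minors of $m$ flags that satisfy the rhombus inequalities.
\end{reptheorem}

The same description holds for squared mixed volumes of convex bodies (Corollary~\ref{cor:bodies}).

These theorems reduce questions about positive definite matrices to questions about flags. They do not produce an explicit list of all determinantal inequalities. It is asked in \cite[Section~4]{ARVY} whether the tropicalization is at least determined by submodularity and realizability of each pair of consecutive layers. This holds for $n\le5$. We show in Theorem~\ref{thm:layers} that it fails for every $n\ge6$, and that when $4$ divides $n$, testing $n/4-1$ layers at a time is still not enough.

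The closest precedents for our method are nonarchimedean. Kamnitzer \cite[Section~4]{Kam} compares valuations of generalized minors with functions on the affine Grassmannian in his work on Mirkovi\'c--Vilonen polytopes. Goncharov and Shen \cite{GS} and Le \cite{Le} pass from positive configurations of flags to points of a building. The idea that edge inequalities make unipotent transition elements integral is due to Kamnitzer and to Goncharov and Shen, and it rests on the Chamber Ansatz \cite{BFZ}. We use an archimedean form of this idea, which needs neither total positivity nor a split group.

\subsection*{Organization}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:main} compares principal minors with flag minors, and Section~\ref{sec:flags} studies the induced subdivisions. Section~\ref{sec:mixed} treats mixed discriminants and mixed volumes. Section~\ref{sec:local} concerns local conditions. The proof of one lemma from Section~\ref{sec:main} is postponed to Section~\ref{sec:proof}.

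\section{Definitions and Background}\label{sec:background}

\subsection{Tropicalization}
Distances between real functions on a finite set are measured in the maximum norm, and constants in $O(\cdot)$ are absolute. For a set $\mathcal X$ of such functions, let $\trop(\mathcal X)$ be the set of limits of sequences $\varepsilon_jF_j$ with $F_j\in\mathcal X$ and $\varepsilon_j\downarrow0$. If $\mathcal X$ is the logarithmic image of a semialgebraic set, this is the usual {\bf tropicalization} of that set in the max convention \cite{Ale}. Sets at finite Hausdorff distance have the same tropicalization. As in \cite{ARVY}, we write $\trop(\PM_n^+(\F))$ for the tropicalized principal minors of $n\times n$ positive definite matrices over $\F$.

\subsection{Coxeter submodularity}
Let $W$ be a finite reflection group on a Euclidean space $\fa$ with a basis of simple roots $\alpha_1,\dots,\alpha_r$ and simple reflections $s_1,\dots,s_r$. Put $\alpha^\vee=2\alpha/\ip\alpha\alpha$, and define $\omega_i$ by $\ip{\omega_i}{\alpha_j^\vee}=\delta_{ij}$. The {\bf layers} $\Gamma_i=W\omega_i$ partition the set $\Gamma$ of {\bf chamber weights}. For $F:\Gamma\to\R$, define
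\[
e_F(w,i)=F(w\omega_i)+F(ws_i\omega_i)+\sum_{j\ne i}\ip{\alpha_i}{\alpha_j^\vee}F(w\omega_j).
\]
Since $s_i\omega_i=\omega_i-\alpha_i$, this vanishes when $F$ is linear. In particular,
\begin{equation}\label{eq:edge}
e_F(1,i)=F(s_i\omega_i)-\ip{s_i\omega_i}{y}\qquad\text{if }F(\omega_j)=\ip{\omega_j}y\text{ for all }j.
\end{equation}
The {\bf $W$-submodular cone} $\SUB_W$ is defined by the edge inequalities $e_F(w,i)\ge0$ for all $w$ and $i$; see \cite{ACEP,Kam}. For $W=S_n$, chamber weights correspond to proper nonempty subsets of $[n]$, and $\SUB_W$ is the cone of submodular functions vanishing at $\varnothing$ and $[n]$.

\subsection{Generalized minors}
We refer to \cite[Chapters VI--VII]{Kna} for structure theory. Let $G$ be a connected semisimple Lie group with finite center and Iwasawa decomposition $G=K\exp(\fa)U$. Let $W$ be the restricted Weyl group, with representatives $\dot w\in K$. Let $U^-$ be the unipotent group opposite to $U$, and let $H=Z_K(\fa)\exp(\fa)U$ be the minimal parabolic subgroup.

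For each $i$ there is an irreducible representation $V_i$ whose highest restricted weight is $m_i\omega_i$ for some $m_i>0$ and has multiplicity one. It has an inner product for which $K$ acts by isometries and $\exp(\fa)$ by self-adjoint operators \cite[Section~6.8]{BQ}. Fix a unit highest weight vector $v_i$. For $\gamma=w\omega_i$, the vector $v_\gamma=\dot wv_i$ is well defined up to a unit scalar. The {\bf logarithmic principal minors} and {\bf logarithmic flag minors} of $g\in G$ are
\[
P_g(\gamma)=\frac1{m_i}\log\|gv_\gamma\|,\qquad Q_g(\gamma)=\frac1{m_i}\log|\ip{gv_\gamma}{v_i}|\qquad(\gamma\in\Gamma_i).
\]
They are invariant under left multiplication of $g$ by $K$ and by $U^-$, respectively. We have $P_g(w\omega_i)=\ip{\omega_i}y$ if $g\dot w\in K\exp(y)U$, and $Q_g(w\omega_i)=\ip{\omega_i}y$ if $g\dot w\in U^-Z_K(\fa)\exp(y)U$. By the Bruhat decomposition, $g\dot w$ lies in the open cell $U^-H$ exactly when all $Q_g(w\omega_i)$ are finite. Hence the sets
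\[
\cP_G=\{P_g:g\in G\},\qquad \cQ_G=\{Q_g:g\in G\}\cap\R^\Gamma
\]
do not depend on the choice of the $V_i$. We call $\trop(\cQ_G)$ the {\bf tropical flag variety} of $G$.

For $G=\mathrm{SL}_n(\F)$ we take $V_k=\bigwedge^k\F^n$, viewed as a vector space over $\F$. Then $P_g(S)=\frac12\log(g^*g)_S$ and $Q_g(S)=\log|p_S(g)|$.

For $x,y\in\fa$ and $\gamma\in\Gamma_i$ we have
\begin{equation}\label{eq:scaling}
P_{g\exp(x)}(\gamma)=P_g(\gamma)+\ip\gamma x,\qquad Q_{\exp(y)g}(\gamma)=Q_g(\gamma)+\ip{\omega_i}y.
\end{equation}
The second operation adds $\ip{\alpha_i}y$ to every $e_{Q_g}(w,i)$.

The following analogue of Koteljanskii's inequality is well known; see \cite{Art}.

\begin{lemma}\label{lem:submod}
We have $\cP_G\subset\SUB_W$.
\end{lemma}

\begin{proof}
Replacing $g$ by $g\dot w$, it suffices to check $e_{P_g}(1,i)\ge0$. By \eqref{eq:scaling} and the decomposition $G=KU\exp(\fa)$, we may assume $g\in U$. Then $P_g(\omega_j)=0$ for all $j$. Also $P_g(s_i\omega_i)\ge0$, because $gv_\gamma-v_\gamma$ lies in higher weight spaces and so is orthogonal to $v_\gamma$. Now apply \eqref{eq:edge}.
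\end{proof}

\subsection{A Gaussian estimate}
The explicit bounds use a standard small ball argument.

\begin{lemma}\label{lem:gauss}
Let $\Phi_1,\dots,\Phi_N$ be nonzero multilinear forms, each in at most $d$ members of a family of independent standard Gaussian vectors over $\F$. With positive probability,
\[
\Big|\log\frac{|\Phi_j|^2}{\E|\Phi_j|^2}\Big|\le4\log(2^{d+2}N)\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Fix one form $\Phi(z_1,\dots,z_k)$, and put $M_s=\E[\,|\Phi|^2\mid z_1,\dots,z_s]$. Given $z_1,\dots,z_{s-1}$, the ratio $M_s/M_{s-1}$ is a positive semidefinite quadratic form in $z_s$ with mean one. It is thus a convex combination of squares of standard real Gaussians $\xi$. By convexity, the conditional mean of $(M_s/M_{s-1})^{-1/4}$ is at most $\E|\xi|^{-1/2}<2$.

So $Y=M_k/M_0$ satisfies $\E Y=1$ and $\E Y^{-1/4}\le2^d$. By Markov's inequality, each of the events $Y>4N$ and $Y^{-1/4}>2^{d+2}N$ has probability at most $1/(4N)$. A union bound finishes the proof.
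\end{proof}

\section{Principal minors and flag minors}\label{sec:main}

\begin{theorem}\label{thm:main}
For every connected semisimple Lie group $G$ with finite center, the sets $\cP_G$ and $\cQ_G\cap\SUB_W$ are at finite Hausdorff distance. Moreover,
\[
\trop(\cP_G)=\trop(\cQ_G)\cap\SUB_W.
\]
\end{theorem}

Suppose that $Q_g$ is finite. For each $w\in W$ there is a unique $u_w\in U^-$ with $g\dot w\in u_wH$. The principal minors of $u_w^{-1}g$ equal the flag minors of $g$ on the chamber $w$. The next lemma shows that the edge inequalities keep all these elements close to one another.

\begin{lemma}\label{lem:technical}
There are compact sets $\Omega_i\subset U^-$, depending only on $G$, such that $u_w^{-1}u_{ws_i}\in\Omega_i$ whenever $Q_g$ is finite and $e_{Q_g}(w,i)\ge0$. For $G=\mathrm{SL}_n(\F)$ one can take $\Omega_i=\{I+cE_{i+1,i}:|c|\le1\}$.
\end{lemma}

The proof is given in Section~\ref{sec:proof}.

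\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_g\in\cQ_G\cap\SUB_W$ and put $g'=u_1^{-1}g$. If $w=s_{i_1}\cdots s_{i_\ell}$ is a reduced word, Lemma~\ref{lem:technical} gives $u_1^{-1}u_w\in\Omega_{i_1}\cdots\Omega_{i_\ell}$. Since $H$ preserves the line through $v_i$ and $\ip{uv_i}{v_i}=1$ for $u\in U^-$, we have
\begin{equation}\label{eq:error}
P_{g'}(w\omega_i)-Q_g(w\omega_i)=\frac1{m_i}\log\|u_1^{-1}u_wv_i\|.
\end{equation}
The right side is nonnegative and bounded independently of $g$.

For the other direction we rotate into general position, by a compactness argument in the spirit of \cite{AMS}. Consider tuples $z=(z_\gamma)_{\gamma\in\Gamma}$ with $z_\gamma\in Kv_i$ for $\gamma\in\Gamma_i$. Each function $k\mapsto\ip{kz_\gamma}{v_i}$ is real analytic and not identically zero on the connected group $K$. Hence
\[
\max_{k\in K}\ \min_{i}\ \min_{\gamma\in\Gamma_i}|\ip{kz_\gamma}{v_i}|>0.
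\]
This quantity is continuous in $z$, so by compactness it has a positive lower bound. Given $g\in G$, take $z_\gamma=gv_\gamma/\|gv_\gamma\|$, which lies in $Kv_i$ by the Iwasawa decomposition. We obtain $k\in K$ with $P_g-C\le Q_{kg}\le P_g$, where $C$ depends only on $G$.

By Lemma~\ref{lem:submod}, all $e_{Q_{kg}}(w,i)$ are at least $-C'$ for another such constant $C'$. Choose $y\in\fa$ with $\ip{\alpha_i}y=C'$ for all $i$. By \eqref{eq:scaling}, $Q_{\exp(y)kg}$ lies in $\SUB_W$ and is at bounded distance from $P_g$.

It remains to show that $\trop(\cQ_G\cap\SUB_W)=\trop(\cQ_G)\cap\SUB_W$. The inclusion $\subset$ holds because $\SUB_W$ is a closed cone. Conversely, suppose $\varepsilon_jQ_{g_j}\to F\in\SUB_W$. Then $Q_{g_j}$ violates the edge inequalities by $o(1/\varepsilon_j)$. Left multiplication by $\exp(y_j)$ with $\varepsilon_jy_j\to0$ repairs them without changing the limit.
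\end{proof}

For matrices, both steps can be made explicit.

\begin{theorem}\label{thm:typeA}
Consider $n\times n$ matrices over $\F$.
\begin{enumerate}
\item If $B$ is log-submodular, there is a positive definite $A$ with
\[
|p_S(B)|^2\le A_S\le3^{|S|(n-|S|)}|p_S(B)|^2\quad\text{for all }S\subset[n].
\]
\item If $A$ is positive definite, there is a log-submodular $B$ with $\log|p_S(B)|^2=\log A_S+O(n^3)$ for all $S\subset[n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) After multiplying $B$ by a positive scalar and its last row by a unit scalar, we may assume $\det B=1$. Take $g=B$ in the preceding proof and put $A=(g')^*g'$. A set $S$ of size $k$ equals $w[k]$ for a permutation $w$ of length at most $k(n-k)$. An element of $\Omega_i$ acts on $\bigwedge^k\F^n$ as an orthogonal sum of an identity matrix and blocks $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $|c|\le1$. Its squared operator norm is thus at most $3$, and \eqref{eq:error} gives the claim.

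(2) Write $A=B_0^*B_0$ and let $Z$ be a standard Gaussian matrix. The minor $p_S(ZB_0)$ is multilinear in the first $k=|S|$ rows of $Z$, and $\E|p_S(ZB_0)|^2=k!A_S$. By Lemma~\ref{lem:gauss}, for some $Z$ we have $|p_S(ZB_0)|^2=k!A_SY_S$ with $|\log Y_S|\le L=O(n)$ for all $S$. Rescale the rows of $ZB_0$ to get a matrix $B$ with
\[
\log|p_S(B)|^2=\log A_S+\log Y_S+2Lk(n-k).
\]
The first term is submodular. In each local submodular inequality, the second term contributes an error of at most $4L$ and the third contributes a slack of $4L$. So $B$ is log-submodular.
\end{proof}

Points of $\trop(\PM_n^+(\F))$ are $M^\natural$-concave \cite[Proposition~2.2]{ARVY}. The following proposition therefore shows that the tropicalization approximates the principal minors far less well than flags do. We use repeated squaring, as Goodman, Pollack and Sturmfels do in \cite{GPS}.

\begin{proposition}\label{prop:far}
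Let $q\ge1$, $n\ge3q+13$ and $D<2^{q-1}\log2$. There is a real $n\times n$ positive definite matrix $A$ such that $S\mapsto\log A_S$ is at distance greater than $D$ from every $M^\natural$-concave function.
\end{proposition}

\begin{proof}
Given a basis $e_1,e_2,e_3$ of $\R^3$, put $x_a=e_1-ae_2$, $y_a=e_2-ae_3$ and $z_a=e_1-ae_3$. List the standard basis and these vectors for $a\in\{1\}\cup\{2^{2^j}:0\le j\le q\}$. Repeat the construction with the basis $e_1,x_2,e_3$ and $a=\pm1$. The two new $x$-vectors are proportional to $e_2$ and $x_1$, so only four vectors need to be added. Pad the list to length $n$, and let $A^0$ be its Gram matrix.

Suppose the conclusion fails for $A^0+\varepsilon I$ for every $\varepsilon>0$. On triples, $M^\natural$-concave functions satisfy the three-term tropical Pl\"ucker relations \cite[Proposition~2.3]{ARVY}. Taking a limit, we get a function $F$ on triples that satisfies these relations, equals $-\infty$ on dependent triples, and is within $D$ of $\log A^0_S$ on the others.

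When one term of a relation is $-\infty$, the other two are equal. For the dependent triple $(x,y,z)=(x_a,y_b,z_{ab})$, with $F_0=F(e_1e_2e_3)$, this gives
\begin{align*}
F(xye_1)+F_0&=F(e_1xe_3)+F(e_1e_2y),& F(xze_1)+F_0&=F(e_1xe_3)+F(e_1e_2z),\\
F(xye_3)+F_0&=F(xe_2e_3)+F(e_1ye_3),& F(xze_3)+F_0&=F(e_1xe_3)+F(ze_2e_3),
\end{align*}
and $F(xye_1)+F(xze_3)=F(xye_3)+F(xze_1)$. Put
\begin{gather*}
\xi(a)=F(e_1x_ae_3)-F(x_ae_2e_3),\qquad \eta(a)=F(e_1e_2y_a)-F(e_1y_ae_3),\\
\zeta(a)=F(e_1e_2z_a)-F(z_ae_2e_3).
\end{gather*}
The five equations yield $\zeta(ab)=\xi(a)+\eta(b)$. Hence, whenever $a$ and $a^2$ both occur,
\begin{equation}\label{eq:square}
\xi(a^2)-\xi(1)=2(\xi(a)-\xi(1)).
\end{equation}

For the second basis and $a=-1$, equation \eqref{eq:square} reads
\[
F(e_1x_1e_3)+F(e_2x_2e_3)=F(e_1e_2e_3)+F(x_1x_2e_3).
\]
The third term $F(e_1x_2e_3)+F(e_2x_1e_3)$ of this Pl\"ucker relation is no larger than these two. So $\xi(2)\le\xi(1)$ for the first basis, and \eqref{eq:square} gives $\xi(2^{2^q})\le\xi(1)$. But comparison with $A^0$ gives $\xi(2^{2^q})-\xi(1)\ge2^{q+1}\log2-4D>0$, a contradiction.
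\end{proof}

\section{Valuated Coxeter flags}\label{sec:flags}

Let $W$ be any finite reflection group. For $F:\Gamma\to\R$ and $x\in\fa$, put $F_x(\gamma)=F(\gamma)+\ip\gamma x$. We say that $w\in W$ is {\bf optimal} at $x$ if $w\omega_i$ maximizes $F_x$ on $\Gamma_i$ for every $i$. We call $F$ a {\bf valuated $W$-flag} if an optimal element exists at every $x$.

Fix $\lambda=\sum_ic_i\omega_i$ with all $c_i>0$. A function $h:W\to\R$ induces a regular subdivision of the permutohedron $\conv(W\lambda)$, obtained from the upper hull of the points $(w\lambda,h(w))$. By the Gelfand--Serganova theorem \cite[Theorem~6.3.1]{BGW}, its cells are Coxeter matroid polytopes exactly when all its edges are parallel to roots. For the type $A$ case of the next theorem, see \cite{BEZ,JLLO}.

\begin{theorem}\label{thm:subdivision}
A function $h:W\to\R$ induces a subdivision into Coxeter matroid polytopes if and only if $h(w)=\sum_ic_iF(w\omega_i)$ for a valuated $W$-flag $F$.
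\end{theorem}

\begin{proof}
Put $f(x)=\max_w(h(w)+\ip{w\lambda}x)$, and let $R_w$ be the polyhedron on which $w$ attains the maximum. Each $R_w$ is full-dimensional. Edges of the subdivision correspond to walls between these regions and are normal to them.

($\Leftarrow$) The maximum is attained exactly by the optimal elements. On a wall between $R_u$ and $R_v$ we therefore have $F_x(u\omega_i)=F_x(v\omega_i)$ for all $i$. So $u^{-1}$ and $v^{-1}$ agree on the linear hyperplane parallel to the wall. Thus $vu^{-1}$ is a reflection, and $u\lambda-v\lambda$ is parallel to a root.

($\Rightarrow$) Suppose $R_u$ and $R_v$ share a wall normal to the root $\alpha$. Since $u\lambda$ and $v\lambda$ have the same length and $\lambda$ is regular, we have $v=s_\alpha u$. Consider the vector field equal to $w\omega_i$ on each $R_w$. Across the wall it jumps by $-\ip{u\omega_i}{\alpha^\vee}\alpha$. This is a nonnegative multiple of the jump $-\ip{u\lambda}{\alpha^\vee}\alpha$ of $\nabla f$, because $u\omega_i$ lies in the closure of the chamber containing $u\lambda$.

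All jumps are normal to the walls, so the field is the gradient of a continuous piecewise affine function $f_i$. The signs of the jumps show that $f_i$ is convex on generic lines, and hence convex. It is thus the maximum of its affine pieces, and pieces with equal slopes coincide. Let $F(\gamma)$ be the constant term of the piece with slope $\gamma\in\Gamma_i$. Then $w$ is optimal on $R_w$, so $F$ is a valuated $W$-flag. Finally, $f$ and $\sum_ic_if_i$ have the same gradient, so they agree after adding a constant to $f_1$.
\end{proof}

\begin{theorem}\label{thm:tropflag}
Every point of $\trop(\cP_G)$ is a $W$-submodular valuated $W$-flag. In particular, it induces a subdivision of $\conv(W\lambda)$ into Coxeter matroid polytopes.
\end{theorem}

\begin{proof}
The translates $U^-H\dot w^{-1}$ of the open Bruhat cell cover $G$. By compactness there is $c>0$ such that each $k'\in K$ admits $w\in W$ with $|\ip{k'v_{w\omega_i}}{v_i}|\ge c$ for all $i$.

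Given $g$, write $g=k\exp(y)k'$ with $k,k'\in K$ and $y$ dominant, and choose such a $w$. For $\gamma\in\Gamma_i$ we have
\[
P_g(\gamma)\le\ip{\omega_i}y\le P_g(w\omega_i)-\frac{\log c}{m_i}.
\]
Now let $F=\lim\varepsilon_jP_{g_j}$ and $x\in\fa$. Apply this inequality to $g_j\exp(x/\varepsilon_j)$, pass to a subsequence on which $w$ is constant, and multiply by $\varepsilon_j$. By \eqref{eq:scaling}, $w$ is optimal for $F$ at $x$. Submodularity follows from Lemma~\ref{lem:submod}.
\end{proof}

\section{Mixed discriminants and mixed volumes}\label{sec:mixed}

Fix $m\ge2$, and let $a$ range over vectors in $\mathbb Z_{\ge0}^m$ with coordinate sum $d$. For positive definite $d\times d$ matrices $A_1,\dots,A_m$, define the {\bf mixed discriminants} $D_a$ by
\[
\det(t_1A_1+\dots+t_mA_m)=\sum_aD_at^a.
\]
For $d\times d$ matrices $B_1,\dots,B_m$, let $\Delta_a$ be the determinant formed from the first $a_i$ columns of each $B_i$. These are the invariants of $m$ decorated flags used by Fock and Goncharov \cite{FG}. The {\bf rhombus inequalities} are
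\begin{equation}\label{eq:rhombus}
|\Delta_{b+2e_i}\Delta_{b+e_j+e_k}|\le|\Delta_{b+e_i+e_j}\Delta_{b+e_i+e_k}|,
\end{equation}
where $b\in\mathbb Z_{\ge0}^m$ has coordinate sum $d-2$ and $i\notin\{j,k\}$. We allow $j=k$.

\begin{theorem}\label{thm:mixed}
Consider $d\times d$ matrices over $\F$.
\begin{enumerate}
\item If the minors $\Delta_a$ of $B_1,\dots,B_m$ are nonzero and satisfy \eqref{eq:rhombus}, there are positive definite $A_1,\dots,A_m$ with $|\Delta_a|^2\le D_a\le2^{7d^3}|\Delta_a|^2$ for all $a$.
\item If $A_1,\dots,A_m$ are positive definite, there are $B_1,\dots,B_m$ satisfying \eqref{eq:rhombus} with $\log|\Delta_a|^2=\log D_a+O(d^3\log m)$ for all $a$.
\end{enumerate}
\end{theorem}

For part (1) we need an analogue of Lemma~\ref{lem:technical}. Let $b_{i,s}$ be column $s$ of $B_i$, and let $L_i^s$ be the span of the first $s$ columns. Fix $i$ and a word $\sigma$ of length $d$ in the alphabet $[m]\setminus\{i\}$. Put $E_l^\sigma=\sum_{j\ne i}L_j^{n_j}$, where $n_j$ counts the occurrences of $j$ among the first $l$ letters of $\sigma$. Since the minors are nonzero, $E_l^\sigma$ is a complement of $L_i^{d-l}$. So there is a unique vector
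\[
b_{i,s}^\sigma\in(b_{i,s}+L_i^{s-1})\cap E^\sigma_{d-s+1}.
\]
Let $B_i^\sigma$ be the matrix with these columns. Replacing $B_i$ by $B_i^\sigma$ does not change any $\Delta_a$.

\begin{lemma}\label{lem:words}
Under the hypotheses of part (1), any two words $\sigma,\tau$ satisfy $B_i^\tau=B_i^\sigma u$, where $u$ is upper unitriangular with operator norm at most $R=2^{d^2}$.
\end{lemma}

\begin{proof}
The last letter has no effect on $B_i^\sigma$. We can reach any word by overwriting the last letter and moving it to the front, $d$ times in all. This uses fewer than $d^2$ adjacent swaps. It suffices to show that one swap has $\|u\|\le2$.

Swap distinct letters $j,k$ in positions $l,l+1$, and put $s=d-l+1$. Only column $s$ changes. The change lies in $L_i^{s-1}\cap E^\sigma_{l+1}$, which is spanned by $b^\sigma_{i,s-1}$. So $b^\tau_{i,s}=b^\sigma_{i,s}+c\,b^\sigma_{i,s-1}$ for some $c$.

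Work in the two-dimensional quotient by $L_i^{s-2}+E^\sigma_{l-1}$, and write $[\cdot,\cdot]$ for the determinant there. Let $x,y$ be the images of $b^\sigma_{i,s-1},b^\sigma_{i,s}$, and let $p,q$ be the images of the next unused columns of $B_j,B_k$. Then $y$ is parallel to $p$, and $y+cx$ is parallel to $q$. Hence
\[
|c|=\frac{|[x,y][p,q]|}{|[x,p][x,q]|},
\]
which is the ratio of the two sides of \eqref{eq:rhombus}. Thus $|c|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
(1) Choose one word for each $i$, replace $B_i$ by the resulting matrix, and put $A_i=B_iB_i^*$. By Cauchy--Binet, $D_a$ is the sum of the squared moduli of all determinants that use $a_i$ columns of each $B_i$. This gives the lower bound.

Fix $a$, and consider only indices in its support. Put $c_{ij}=|\Delta_{a+e_i-e_j}/\Delta_a|$. We have $c_{ij}c_{jk}\le c_{ik}$. This is trivial if $j\in\{i,k\}$, and otherwise it is a rhombus inequality with $b=a-e_j-e_k$. So the product of the $c_{ij}$ along any closed walk is at most one.

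Let $\pi_j$ be the projections associated with $\F^d=\bigoplus_jL_j^{a_j}$. Let $X_{ji}$ be the matrix expressing the columns of $\pi_jB_i$ in terms of the first $a_j$ columns of $B_j$. We claim that
\begin{equation}\label{eq:block}
\|X_{ji}\|\le R^2c_{ij}.
\end{equation}
By Lemma~\ref{lem:words}, it suffices to obtain the bound $c_{ij}$ in bases $B_i^\sigma$ and $B_j^\tau$ of our choice.

If $j=i$, let $\sigma=\tau$ begin with $a_k$ copies of each $k\ne i$. Then $\pi_ib^\sigma_{i,s}=0$ for $s>a_i$, and the matrix is $(I\ \ 0)$.

If $j\ne i$, put $e=a_i+a_j$ and $E=\sum_{k\ne i,j}L_k^{a_k}$. Let both words begin with $a_k$ copies of each $k\ne i,j$. Complete $\sigma$ with $e$ copies of $j$, and $\tau$ with $e$ copies of $i$. Then $\pi_jb^\sigma_{i,s}=0$ unless $a_i<s\le e$. For such $s$, put $s'=e+1-s\le a_j$. Modulo $E$, the spaces $L_i^s$ and $L_j^{s'}$ meet in a line, which is spanned both by $b^\sigma_{i,s}$ and by $b^\tau_{j,s'}$. So $\pi_jb^\sigma_{i,s}=\kappa_sb^\tau_{j,s'}$ for a scalar $\kappa_s$. Taking determinants with $E+L_i^{s-1}+L_j^{s'-1}$ gives
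\[
|\kappa_s|=|\Delta_{(s,\,e-s)}/\Delta_{(s-1,\,e-s+1)}|,
\]
where we display only coordinates $i$ and $j$. This equals $c_{ij}$ at $s=a_i+1$, and it is nonincreasing in $s$ by the case $j=k$ of \eqref{eq:rhombus}. The matrix has at most one nonzero entry in each row and column, so \eqref{eq:block} follows.

Each determinant in the Cauchy--Binet sum is $\Delta_a$ times the determinant of a matrix whose $(j,i)$ block consists of $a_i$ columns of $X_{ji}$. Splitting a permutation into cycles bounds each term of its Leibniz expansion by $R^{2d}$. There are at most $d^d$ such determinants, so
\[
D_a\le d^d(d!\,R^{2d})^2|\Delta_a|^2\le2^{7d^3}|\Delta_a|^2.
\]

(2) Put $\tilde D_a=a_1!\cdots a_m!\,D_a$. The polynomial $\det(\sum t_iA_i)$ is Lorentzian \cite{BH}, so the bilinear form $\beta(e_j,e_k)=\tilde D_{b+e_j+e_k}$ has exactly one positive eigenvalue. Write $e_j=y_0e_i+y$ and $e_k=z_0e_i+z$ with $y,z$ orthogonal to $e_i$ for $\beta$. The form is negative semidefinite on this orthogonal complement and positive on $e_j$ and $e_k$. Cauchy--Schwarz then gives $|\beta(y,z)|\le y_0z_0\beta(e_i,e_i)$. Therefore
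\[
\tilde D_{b+2e_i}\tilde D_{b+e_j+e_k}\le2\tilde D_{b+e_i+e_j}\tilde D_{b+e_i+e_k}.
\]

Take $B_i=A_i^{1/2}Z_i$ with independent standard Gaussian matrices $Z_i$, so that $\E|\Delta_a|^2=\tilde D_a$. There are at most $m^d$ indices $a$. By Lemma~\ref{lem:gauss}, for some choice of the $Z_i$, each $\log|\Delta_a|^2$ is within $L=O(d\log m)$ of $\log\tilde D_a$.

Rescale columns so as to subtract $(2L+1)\sum_ia_i^2$ from $\log|\Delta_a|^2$. In each rhombus inequality this creates a slack of at least $4L+2$, which exceeds the possible violation $4L+\log2$. The total error is $O(d^3\log m)$.
\end{proof}

For $m=3$, the numbers $|\Delta_a|$ can take arbitrary positive values \cite{FG}. The tropicalization is then the whole hive cone, which is the theorem of \cite{Spe}.

\begin{corollary}\label{cor:bodies}
Let $V_a$ denote the mixed volume of $a_1$ copies of $K_1$, \dots, $a_m$ copies of $K_m$. As $K_1,\dots,K_m$ range over full-dimensional convex bodies in $\R^d$, the set of vectors $(\log V_a)$ is within Hausdorff distance $O(d^3\log m)$ of the set of finite vectors $(\log|\Delta_a|)$ of real matrices satisfying \eqref{eq:rhombus}.
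\end{corollary}

\begin{proof}
By John's theorem and monotonicity, replacing the $K_i$ by suitable ellipsoids changes each $V_a$ by a factor of at most $d^d$. Suppose $K_i$ is the image of the unit ball under $A_i^{1/2}$. By \cite{Bar}, $V_a$ is within a factor $2^d$ of $(\tilde D_a/d!)^{1/2}$ times the volume of the unit ball. Now apply Theorem~\ref{thm:mixed}.
\end{proof}

We do not know whether the exponent $3$ is optimal in Theorems~\ref{thm:typeA} and~\ref{thm:mixed}. Nor do we know whether intersection numbers of ample divisors on complex projective varieties admit a similar description.

\section{Local conditions}\label{sec:local}

\subsection{Faces}
Faces of the permutohedron correspond to cosets $X=uW_J$ of standard parabolic subgroups. We say that $F$ is {\bf valuated on $X$} if, for each $x$, the $r$ functions $w\mapsto F_x(w\omega_i)$ have a common maximizer on $X$. This property passes from a face to any smaller face $uW_J$, by adding a large multiple of $\sum_{j\notin J}u\omega_j$ to $x$. The facets are the sets $X_\delta=\{w:w\omega_j=\delta\}$ for $\delta\in\Gamma_j$.

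\begin{theorem}\label{thm:faces}
Let $W$ be irreducible of rank at least $3$. Every function that is valuated on all proper faces is a valuated $W$-flag if and only if $W$ has type $A$.
\end{theorem}

\begin{proof}
($\Leftarrow$) This direction is known in other language \cite{JLLO}, but the argument is short. Let $W=S_n$ with $n\ge4$. By continuity we may assume that $F_x$ has a unique maximizer $S_k$ of each size $k$. Suppose $k<l$ and $S_l\ne[n]\setminus S_k$. Then $S_k\cap S_l$ or $S_k\cup S_l$ is a proper nonempty set comparable to both. Both $S_k$ and $S_l$ occur in the corresponding facet, so $S_k\subset S_l$. It remains to exclude $S_{k+1}=[n]\setminus S_k$. In that case $k\ge2$, and the nonempty set $S_{k-1}$ would lie in both $S_k$ and $S_{k+1}$, which is impossible.

($\Rightarrow$) Outside type $A$, some root $\theta$ is a positive multiple of a fundamental weight $\omega_l$. For Weyl groups take the highest root. For $H_3$ and $H_4$ take the dominant root, whose stabilizer has type $A_1\times A_1$ or $H_3$, respectively. Put
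\[
F'(\gamma)=|\ip\gamma\theta|,\qquad F''=-\mathbf 1_{\{\omega_l\}},\qquad F=F'+F''.
\]

First, $F'$ is a valuated $W$-flag. By symmetry assume $\ip x\theta\ge0$. Then $x-\theta$ lies on the segment from $x+\theta$ to $s_\theta(x+\theta)$. Hence the maximum of $F'_x$ on $\Gamma_i$ equals $\max_{\gamma\in\Gamma_i}\ip\gamma{x+\theta}$, and any chamber containing $x+\theta$ is optimal.

Second, $F''$ is a valuated $W$-flag. If $x$ lies in the chamber $w$, then $ws_l\omega_l$ maximizes $\ip\cdot x$ on $\Gamma_l\setminus\{w\omega_l\}$. So $w$ or $ws_l$ is optimal.

Now consider a facet $X_\delta$ with $\delta\in\Gamma_j$. If $j=l$, or if $\omega_l$ does not occur in $X_\delta$, then $F''$ is constant on each layer of the facet, and $F$ is valuated there. Otherwise, acting by the stabilizer of $\omega_l$, we may assume $\delta=\omega_j$. The dominant root $\theta$ involves every simple root. So for $w\in X_\delta$ the root $w^{-1}\theta$ is positive, and $F'(w\omega_i)=\ip{w\omega_i}\theta$. Thus $F$ differs from $F''$ on this facet by a linear function, and it is again valuated.

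Finally, take a small $x$ with $\ip x\theta>0$. The unique maximizer of $F_x$ on $\Gamma_l$ is $-\omega_l$. On any other layer, a maximizer $\gamma$ has $|\ip\gamma\theta|$ maximal, and comparison with $s_\theta\gamma$ shows that $\ip\gamma\theta>0$. Weights of a single chamber have nonnegative inner products, so no element is optimal at $x$.
\end{proof}

\subsection{Layers}
We return to type $A$, where being a valuated flag is a local property. Realizability is not. For a sequence $M=(M_0,\dots,M_n)$ of matroids on $[n]$, with $M_k$ of rank $k$, put
\[
F_M(S)=\rk_{M_{|S|}}(S)-|S|-n|S|^2.
\]
This function is submodular, and its restriction to sets of size $k$ depends only on $M_k$.

\begin{lemma}\label{lem:matroids}
If $M$ is realized by a complete flag in $\R^n$, then $F_M\in\trop(\PM_n^+(\R))$. If $F_M\in\trop(\PM_n^+(\C))$, then $M$ is realized by a complete flag in $\C^n$.
\end{lemma}

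\begin{proof}
Let the rows of $B$ realize $M$, and let $Z$ be a generic real matrix. The minor of $I+tZ$ on rows $T$ and columns $S$ has lowest term $\pm t^{|S\setminus T|}\det Z_{T\setminus S,S\setminus T}$. For fixed $S$, these minors of $Z$ are linearly independent polynomials. By Cauchy--Binet, the order of $p_S(B(I+tZ))$ in $t$ is the minimum of $|S\setminus T|$ over bases $T$ of $M_{|S|}$. This equals $|S|-\rk_{M_{|S|}}(S)$. After rescaling rows, $F_M$ is a submodular point of the real tropical flag variety, and \cite[Theorem~4.1]{ARVY} applies.

Conversely, by the same theorem and the fundamental theorem of tropical geometry \cite{MS}, $F_M$ comes from a flag over the complex Puiseux series. Reduce this flag to the residue field. Its nonzero Pl\"ucker coordinates are the maximizers of $F_M$ in each layer, which are the bases of the $M_k$.
\end{proof}

We call a set of layers of $F$ {\bf realizable} if $F$ agrees on those layers with a point of $\trop(\PM_n^+(\R))$.

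\begin{theorem}\label{thm:layers}
For each $n\ge6$ there is an $M^\natural$-concave function $F:2^{[n]}\to\mathbb Z$ such that any two consecutive layers are realizable, but $F\notin\trop(\PM_n^+(\C))$. If $n=4m+4$, then $F$ can be chosen so that, in addition, any $m$ layers are realizable.
\end{theorem}

\begin{proof}
A submodular function with realizable consecutive layers is $M^\natural$-concave by \cite[Proposition~2.3]{ARVY}. So by Lemma~\ref{lem:matroids} it suffices to construct sequences of matroids with the corresponding properties.

Let $n=6$. Let $M_2$ have nonbases $12,34,56$, let $M_4$ have nonbases $1234,1256$, and let the other $M_k$ be uniform. To realize ranks at most $3$, take two general points on each of three concurrent lines in the plane, and project from the common point. To realize ranks at least $3$, take general points on two skew lines $34,56$ in $\mathbb P^3$ and on a transversal $12$. In both cases, complete the flag generically.

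Suppose that $M_2,M_3,M_4$ are realized together. In the plane, the distinct lines $12,34,56$ all pass through the center $o$ of the projection to $\mathbb P^1$. In $\mathbb P^3$, the lines $34$ and $56$ must both meet the line $12$ at its unique point over $o$. So $3456$ is dependent in $M_4$, a contradiction. For $n>6$, add loops to these matroids, and let $[k]$ be the only basis of $M_k$ for $k>6$.

Now let $n=4m+4$ with $m\ge1$, and split $[n]$ into blocks $E_0,\dots,E_m$ of size four. Let $\Pi_j\subset\F^{E_j}$ be a plane with nonzero Pl\"ucker coordinates. It has four marked lines, cut out by the coordinate hyperplanes. The quotient $\Pi_j'=\F^{E_j}/\Pi_j$ has four marked lines, the images of the coordinate axes. Representing these planes by matrices $(I\ \ C)$ and $(-C^T\ \ I)$ shows that the two quadruples have the same cross-ratio $u_j$. Put $L_0=0$, $L_n=\F^n$, and
\begin{equation}\label{eq:skeleton}
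L_{4j}=\Pi_0\oplus\F^{E_1}\oplus\dots\oplus\F^{E_{j-1}}\oplus\Pi_j\qquad(1\le j\le m).
\end{equation}
The successive quotients are
\[
\Pi_0\oplus\Pi_1,\quad \Pi_1'\oplus\Pi_2,\quad\dots,\quad\Pi_{m-1}'\oplus\Pi_m,\quad\Pi_m'\oplus\Pi_0'.
\]
Write the $j$th quotient as $X_j\oplus Y_j$, for $0\le j\le m$. Let $L_{4j+2}/L_{4j}$ be the graph of an isomorphism $X_j\to Y_j$ matching the first three marked lines. Choose $L_{4j+1}$ and $L_{4j+3}$ generically. We call the ranks $4j+1,4j+2,4j+3$ the $j$th {\em window}.

The matroids in window $j$ depend only on the algebraic relations over $\mathbb Q$ between $u_j$ and $u_{j+1}$, where $u_{m+1}=u_0$. Those in ranks divisible by four are constant. Define $M$ in each window $j<m$ by taking $u_j=u_{j+1}$ transcendental, and in window $m$ by taking $u_m,u_0$ algebraically independent.

Let $u,u'$ be algebraically independent real numbers. The choice $u_0=\dots=u_j=u$ and $u_{j+1}=\dots=u_m=u'$ realizes $M$ outside window $j$. Any $m$ ranks miss some window, as do any two consecutive ranks. So these sets of ranks are realizable.

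Suppose that a flag realizes all of $M$. The direct sum decompositions of the $M_{4j}$, together with the inclusions $L_{4j}\subset L_{4j+4}$, force the form \eqref{eq:skeleton}. For $S\subset[n]$, let $N_S$ be the image of $L_{4j+4}\cap\F^S$ in $X_j\oplus Y_j$. The number
\[
\dim\big((L_{4j+2}/L_{4j})\cap N_S\big)=\dim(L_{4j+2}\cap\F^S)-\dim(L_{4j}\cap\F^S)
\]
is determined by $M$. Among the $N_S$ are $X_j$, $Y_j$, and every sum of a marked line of $X_j$ with a marked line of $Y_j$. Hence $L_{4j+2}/L_{4j}$ is the graph of an isomorphism. It matches all four marked lines if $j<m$, and only the first three if $j=m$. This gives both $u_0=\dots=u_m$ and $u_m\ne u_0$, a contradiction.
\end{proof}

\section{Proof of the technical lemma}\label{sec:proof}

Fix $i$, and write $s=s_i$ and $v'=v_{s\omega_i}$. The union $H_i=H\cup H\dot sH$ is a parabolic subgroup. We have $U^-\cap H=\{1\}$ and
\[
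U^-\cap H_i=U_i^-:=\exp(\mathfrak g_{-\alpha_i}\oplus\mathfrak g_{-2\alpha_i}).
\]
Define $\varphi:U_i^-\to\R_{\ge0}$ by $\varphi(u)=|\ip{uv_i}{v'}|$, and put $\Omega_i=\{u\in U_i^-:\varphi(u)\le1\}$.

Let $h\in Z_K(\fa)\exp(y)U$ and $h'\in Z_K(\fa)\exp(y')U$. Up to unit scalars, $h'$ multiplies $v_i$ by $e^{m_i\ip{\omega_i}{y'}}$, and $hv'$ equals $e^{m_i\ip{s\omega_i}y}v'$ plus vectors of higher weight. Therefore
\begin{equation}\label{eq:phi}
\varphi(u)=\exp\big(m_i(\ip{s\omega_i}y-\ip{\omega_i}{y'})\big)\qquad\text{if }u=h\dot s(h')^{-1}\in U_i^-.
\end{equation}

\begin{lemma}\label{lem:compact}
The set $\Omega_i$ is compact.
\end{lemma}

\begin{proof}
Every $u\ne1$ in $U_i^-$ lies in $H\dot sH$, so $\varphi(u)>0$ by \eqref{eq:phi}. Write $u=\exp(X+Y)$ with $X\in\mathfrak g_{-\alpha_i}$ and $Y\in\mathfrak g_{-2\alpha_i}$. Conjugation by $\exp(z)$, for $z\in\fa$, sends $(X,Y)$ to $(tX,t^2Y)$ with $t=e^{-\ip{\alpha_i}z}$. It multiplies $\varphi$ by $t^{m_i}$, since $s\omega_i-\omega_i=-\alpha_i$.

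The continuous function $\varphi$ has a positive minimum $c$ on the compact set $\|X\|+\|Y\|^{1/2}=1$. Hence $\varphi(u)\ge c(\|X\|+\|Y\|^{1/2})^{m_i}$ for all $u\in U_i^-$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:technical}]
Replace $g$ by $u_w^{-1}g\dot w$. This reduces us to the case $w=1$ and $g\in H$, where we must show that $u_s\in\Omega_i$. Write $g\dot s=u_sh'$ with $h'\in H$. Then $u_s=g\dot s(h')^{-1}$ lies in $U^-\cap H_i=U_i^-$.

Let $y$ and $y'$ be as above, for $h=g$ and for $h'$. We have $Q_g(\omega_j)=\ip{\omega_j}y$ for all $j$, and $Q_g(s\omega_i)=\ip{\omega_i}{y'}$. Equations \eqref{eq:edge} and \eqref{eq:phi} now give
\[
\varphi(u_s)=\exp\big(-m_i\,e_{Q_g}(1,i)\big)\le1.
\]
So $u_s$ lies in $\Omega_i$, which is compact by Lemma~\ref{lem:compact}. For $\mathrm{SL}_n(\F)$, the group $U_i^-$ consists of the matrices $I+cE_{i+1,i}$, and $\varphi(I+cE_{i+1,i})=|c|$.
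\end{proof}

\begin{thebibliography}{ARVY}

\bibitem[AMS]{AMS} H.~Abels, G.~A. Margulis and G.~A. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995).

\bibitem[ARVY]{ARVY} A.~Al Ahmadieh, F.~Rinc\'on, C.~Vinzant and J.~Yu, Tropicalizing principal minors of positive definite matrices, arXiv:2410.11220.

\bibitem[Ale]{Ale} D.~Alessandrini, Logarithmic limit sets of real semi-algebraic sets, \emph{Adv. Geom.} 13 (2013).

\bibitem[ACEP]{ACEP} F.~Ardila, F.~Castillo, C.~Eur and A.~Postnikov, Coxeter submodular functions and deformations of Coxeter permutahedra, \emph{Adv. Math.} 365 (2020).

\bibitem[Art]{Art} J.~Arthur, The characters of discrete series as orbital integrals, \emph{Invent. Math.} 32 (1976).

\bibitem[Bar]{Bar} A.~Barvinok, Computing mixed discriminants, mixed volumes, and permanents, \emph{Discrete Comput. Geom.} 18 (1997).

\bibitem[BQ]{BQ} Y.~Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups}, Springer, 2016.

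\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Parametrizations of canonical bases and totally positive matrices, \emph{Adv. Math.} 122 (1996).

\bibitem[BGW]{BGW} A.~V. Borovik, I.~M. Gelfand and N.~White, \emph{Coxeter Matroids}, Birkh\"auser, 2003.

\bibitem[BH]{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020).

\bibitem[BEZ]{BEZ} M.~Brandt, C.~Eur and L.~Zhang, Tropical flag varieties, \emph{Adv. Math.} 384 (2021).

\bibitem[FG]{FG} V.~Fock and A.~Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. IH\'ES} 103 (2006).

\bibitem[GS]{GS} A.~Goncharov and L.~Shen, Geometry of canonical bases and mirror symmetry, \emph{Invent. Math.} 202 (2015).

\bibitem[GPS]{GPS} J.~E. Goodman, R.~Pollack and B.~Sturmfels, The intrinsic spread of a configuration in $\R^d$, \emph{J. Amer. Math. Soc.} 3 (1990).

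\bibitem[GKL]{GKL} A.~Gross, K.~Kuehn and D.~Luber, Minuscule Coxeter Dressians, arXiv:2512.09703.

\bibitem[JKSV]{JKSV} M.~Joswig, K.~Kuehn, B.~Sturmfels and M.~Vall\'ee, Tropical geometry of $G_2$, arXiv:2611.24456.

\bibitem[JLLO]{JLLO} M.~Joswig, G.~Loho, D.~Luber and J.~A. Olarte, Generalized permutahedra and positive flag Dressians, \emph{Int. Math. Res. Not.} (2023).

\bibitem[Kam]{Kam} J.~Kamnitzer, Mirkovi\'c--Vilonen cycles and polytopes, \emph{Ann. of Math.} 171 (2010).

\bibitem[Kna]{Kna} A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, second edition, Birkh\"auser, 2002.

\bibitem[Le]{Le} I.~Le, Higher laminations and affine buildings, \emph{Geom. Topol.} 20 (2016).

\bibitem[MS]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, American Mathematical Society, 2015.

\bibitem[Spe]{Spe} D.~E. Speyer, Horn's problem, Vinnikov curves, and the hive cone, \emph{Duke Math. J.} 127 (2005).

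\end{thebibliography}

\end{document}
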